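# A short proof of multiplicity for forced Lane–Emden systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tarsi's theorem that a Lane–Emden system with arbitrary $L^2$ forcing terms has infinitely many solutions. The key is an elementary inequality: the reflection $w\mapsto-w$ raises the energy only slightly, provided it is accompanied by a small dilation. The proof uses no modified functional, Galerkin approximation, Lyapunov–Schmidt reduction or Morse index. One further lemma gives the larger range of Bonheure and Ramos and extends their theorem from $p,q>1$ to $pq>1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain, and consider

$$
-\Delta u=|v|^{p-1}v+h,\qquad -\Delta v=|u|^{q-1}u+k\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega. \tag{1}
$$

Exchanging $(u,p,h)$ with $(v,q,k)$ preserves the system, so we always assume $p\le q$.

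**Theorem 1** (Tarsi [14]). *Let $1<p\le q$ and*

$$
\frac1{p+1}+\frac1{q+1}+\frac{p+1}{p(q+1)}>\frac{2N-2}{N}. \tag{2}
$$

*For all $h,k\in L^2(\Omega)$, system (1) has infinitely many solutions $(u,v)\in H_0^1\times H_0^1$.*

### Previous work

We know of two proofs of Theorem 1.

Tarsi [14] works with a strongly indefinite functional on a product of fractional Sobolev spaces. She modifies it by Rabinowitz's cut-off [10], constructs several families of minimax values on Galerkin subspaces, and passes to the limit. She then optimizes over the order of the spaces.

Bonheure and Ramos [3] obtained the best range we know of. For $1<p\le q$ they replace (2) by the weaker condition $\frac N2\big(1-\frac1{p+1}-\frac1{q+1}\big)<\frac p{p+1}$, which is equivalent to

$$
\frac{p+1}{p(q+1)}>\frac{N-2}{N}. \tag{3}
$$

They remove the indefiniteness by an infinite-dimensional Lyapunov–Schmidt reduction. They then bound critical values from below by Morse indices, following Bahri–Lions [2] and Tanaka [13].

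Both results are surveyed in [4, §8]. Salvatore [11] applies perturbation methods to related systems through an equivalent fourth-order equation.

### What is new

The classical argument of Bahri–Berestycki [1], Struwe [12] and Rabinowitz [10] extends odd maps one dimension at a time and compares two growth rates. We keep this idea. It requires a bound for $\Phi(-w)$ in terms of $\Phi(w)$, and the natural energy $\Phi$ has no such bound. The usual remedy is to construct an auxiliary functional, prove compactness for it, and show that its high critical points solve the original problem.

We use instead the inequality

$$
\Phi(\pm\lambda_n w)\le\Big(1+\frac1n\Big)\Phi(w)+Cn^{1/p},\qquad \lambda_n=1+O(1/n),
$$

which holds for the unmodified energy and for every $w$. It turns the topological argument into a single induction, with no minimax values.

We also eliminate $v$ by the standard reduction by inversion [4, §4], taking $w=-\Delta u$ as the unknown. This gives an explicit functional on one Lebesgue space, and condition (2) appears without any optimization.

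**Sections 2 and 3 contain the whole proof of Theorem 1.** Section 4, which is not needed for Theorem 1, sharpens one estimate and yields the following result.

**Theorem 2.** *Let $0<p\le q$ and $pq>1$, and assume (3). For all $h\in L^{(p+1)/p}$ and $k\in L^{(q+1)/q}$, system (1) has infinitely many strong solutions $(u,v)\in W^{2,(p+1)/p}\times W^{2,(q+1)/q}$.*

For $p>1$ this recovers the range of [3] without Morse theory. The case $p\le1$ is not covered by [3] or [14]. It allows Sobolev-supercritical values of $q$: for $N=3$ and $p=1/2$, the range is $2<q<8$.

### Standard tools

Besides basic Sobolev space theory, the proof of Theorem 1 uses three textbook facts.

* **Deformation** [5, Ch. I, §3]. Let $\Phi$ be a $C^1$ functional on a Banach space that satisfies the Palais–Smale condition and has no critical value in $[a,b]$. Then there is a continuous retraction of $\{\Phi\le b\}$ onto $\{\Phi\le a\}$.
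* **Borsuk–Ulam** [6, §4]. Let $U$ be a bounded, open, symmetric neighbourhood of $0$ in $\mathbb R^n$. Every odd continuous map $\partial U\to\mathbb R^{n-1}$ has a zero.
* **Weyl's bound.** The Dirichlet eigenvalues of $-\Delta$ on $\Omega$ satisfy $\mu_n\ge cn^{2/N}$.

We write $[z]^\alpha=|z|^{\alpha}\operatorname{sgn}z$, and $t'$ for the exponent conjugate to $t$. The positive constants $c,C$ may change from line to line, but never depend on $n$ or $w$.

## 2. A critical point theorem

Let $0<p\le q$ and $pq>1$. Put

$$
s=1+\frac1p,\qquad r=q+1,\qquad\text{so that}\quad 1<s<r\quad\text{and}\quad s'=p+1.
$$

Let $K:L^s\to L^r$ be a compact injective linear operator. In the applications, $K=(-\Delta)^{-1}$. For $h\in L^s$ and $k\in L^{r'}$, define $\Phi\in C^1(L^s)$ by

$$
\Phi(w)=\frac1s\|w-h\|_s^s-\frac1r\|Kw\|_r^r-\int_\Omega k\,Kw .
$$

Its derivative, an element of $L^{p+1}$, is

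$$
\Phi'(w)=v-K^*([u]^q+k),\qquad\text{where}\quad u=Kw,\quad v=[w-h]^{1/p}. \tag{4}
$$

**Proposition 3.** *Let $\sigma>1-s/r$. Suppose that for infinitely many $n$ there is an odd continuous map $T_n:L^s\to\mathbb R^{n-1}$ such that*

$$
T_n(w)=0\quad\Longrightarrow\quad\|Kw\|_r\le Cn^{-\sigma}\|w\|_s . \tag{5}
$$

*Then $\Phi$ has arbitrarily large critical values.*

*Proof.* Fix $m$ with $s<m<r$.

**Step 1. The Palais–Smale condition.** Since $\|v\|_{p+1}=\|w-h\|_s^{s-1}$, the inequalities of Hölder and Young give

$$
\begin{aligned}
m\Phi(w)-\langle\Phi'(w),w\rangle
&=\Big(\frac ms-1\Big)\|w-h\|_s^s+\Big(1-\frac mr\Big)\|u\|_r^r-\int hv-(m-1)\int ku\\
&\ge c\|w-h\|_s^s-C .
\end{aligned}
$$

So if $\Phi(w_j)$ is bounded and $\Phi'(w_j)\to0$, then $(w_j)$ is bounded. Along a subsequence, $u_j=Kw_j$ converges in $L^r$. By (4), $v_j$ converges in $L^{p+1}$. Hence $w_j=[v_j]^p+h$ converges in $L^s$.

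**Step 2. Reflection with dilation.** Write $A=\frac1s\|w\|_s^s$ and $B=\frac1r\|Kw\|_r^r$. By the mean value theorem, Hölder's inequality and $p\le q$,

$$
\begin{aligned}
|\Phi(w)-(A-B)|&\le(\|w\|_s+\|h\|_s)^{s-1}\|h\|_s+\|k\|_{r'}\|Kw\|_r\\
&\le C(1+A+B)^{1/(p+1)} .
\end{aligned}\tag{6}
$$

For $n\ge1$ let $\lambda_n=(1+1/n)^{1/m}\in(1,2)$. Both $\lambda_n^m-\lambda_n^s$ and $\lambda_n^r-\lambda_n^m$ are at least $c/n$. Apply (6) to $w$ and to $\pm\lambda_nw$, and then use Young's inequality:

$$
\begin{aligned}
\Phi(\pm\lambda_nw)-\lambda_n^m\Phi(w)
&\le-(\lambda_n^m-\lambda_n^s)A-(\lambda_n^r-\lambda_n^m)B+C(1+A+B)^{1/(p+1)}\\
&\le-\frac cn(A+B)+C(1+A+B)^{1/(p+1)}\\
&\le C_0\,n^{1/p}.
\end{aligned}
$$

Here $C_0>0$ is independent of $n$ and $w$, and $1/p=s-1$. If $M\ge pC_0$, then $M+C_0\le sM$. Therefore

$$
\Phi(w)\le Mn^s\quad\Longrightarrow\quad\Phi(\pm\lambda_nw)\le Mn^s+sMn^{s-1}\le M(n+1)^s. \tag{7}
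$$

**Step 3. Odd maps of low energy.** Choose linearly independent $e_1,e_2,\ldots\in L^s$, and let $E_n=\operatorname{span}(e_1,\dots,e_n)$. Since $K$ is injective and $r>s$, estimate (6) shows that $\Phi\to-\infty$ at infinity in each $E_n$.

Suppose the proposition is false. Fix $M\ge pC_0$ larger than $\sup_{E_1}\Phi$ and larger than every critical value of $\Phi$.

*Claim. For every $n$ there is an odd continuous map $\gamma_n:E_n\to L^s$ that equals the identity outside a bounded set and satisfies $\Phi\circ\gamma_n\le Mn^s$.*

Take $\gamma_1=\mathrm{id}$. Given $\gamma_n$, extend it to a closed half-space of $E_{n+1}$ by

$$
g(x+te_{n+1})=x+te_{n+1}+(1-t)_+\big(\gamma_n(x)-x\big),\qquad x\in E_n,\quad t\ge0 .
$$

The map $g$ is the identity outside a compact set, so $\Phi\circ g\le b$ for some $b>Mn^s$. By Step 1 and the choice of $M$, there is a retraction $R$ of $\{\Phi\le b\}$ onto $\{\Phi\le Mn^s\}$.

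The map $R\circ g$ still equals $\gamma_n$ on $E_n$. It is still the identity far from the origin, because $\Phi\le0$ there. Since $\gamma_n$ is odd, $R\circ g$ extends to an odd continuous map $G:E_{n+1}\to L^s$. Every value of $G$ has the form $\pm w$ with $\Phi(w)\le Mn^s$. By (7), the map

$$
\gamma_{n+1}(y)=\lambda_nG(y/\lambda_n)
$$

has the required properties. This proves the claim.

**Step 4. The contradiction.** Take $n$ for which (5) holds. The set

$$
U=\Big\{x\in E_n:\ \tfrac1s\|\gamma_n(x)\|_s^s<2Mn^s\Big\}
$$

is a bounded, open, symmetric neighbourhood of $0$. By Borsuk–Ulam, $T_n(\gamma_n(x))=0$ for some $x\in\partial U$.

For $w=\gamma_n(x)$ we have $A=2Mn^s$, so $\|w\|_s\le Cn$. By (5) and $\sigma>1-s/r$,

$$
B\le Cn^{(1-\sigma)r}=o(n^s).
$$

Now (6) gives $\Phi(w)=2Mn^s+o(n^s)$. For large $n$ this contradicts $\Phi(w)\le Mn^s$. ∎

## 3. Proof of Theorem 1

Put

$$
\sigma=\frac1{p+1}+\frac1{q+1}-\frac{N-2}N .
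$$

Condition (2) says exactly that $\sigma>1-s/r$. Since $p,q>1$, we have $s<2$ and $\sigma<2/N$. Thus $2/r>s/r>1-2/N$, and so

$$
2<p+1\le r<2^*:=\frac{2N}{N-2}.
$$

In particular, $L^s$ and $L^{r'}$ both contain $L^2$ and embed in $H^{-1}$.

Let $K=(-\Delta)^{-1}:H^{-1}\to H^1_0$. As a map $L^s\to L^r$ it is injective, and it is compact by Rellich's theorem. Its adjoint is again $(-\Delta)^{-1}$. By (4), each critical point $w$ of $\Phi$ gives $u,v\in H_0^1$ with

$$
-\Delta u=w=[v]^p+h,\qquad-\Delta v=[u]^q+k .
$$

Distinct critical points give distinct solutions, so it remains only to verify (5).

Let $\varphi_i$ be the Dirichlet eigenfunctions, and set $T_n(w)=\big(\int\varphi_i\,Kw\big)_{1\le i<n}$. If $T_n(w)=0$, then $u=Kw$ satisfies

$$
\|u\|_2\le\mu_n^{-1/2}\|\nabla u\|_2\le Cn^{-1/N}\|\nabla u\|_2 .
$$

For $2<t<2^*$ and $\theta=N(\frac12-\frac1t)$, the inequalities of Hölder and Sobolev then give

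$$
\|u\|_t\le\|u\|_2^{1-\theta}\|u\|_{2^*}^{\theta}\le Cn^{\frac12-\frac1t-\frac1N}\|\nabla u\|_2 .
$$

Multiplying the cases $t=p+1$ and $t=r$, we obtain

$$
\|u\|_{p+1}\|u\|_r\le Cn^{-\sigma}\|\nabla u\|_2^2=Cn^{-\sigma}\int wu\le Cn^{-\sigma}\|w\|_s\|u\|_{p+1}.
$$

This proves (5), and Proposition 3 completes the proof. ∎

**Remark (energy and regularity).** At a solution, $\int\nabla u\cdot\nabla v=\int|v|^{p+1}+\int hv$. Hence $\Phi(w)$ equals the energy used in [14],

$$
\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|v|^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}-hv-ku\Big).
$$

Our solutions therefore have arbitrarily large energy, and they are unbounded in $H_0^1\times H_0^1$.

They also lie in $H^2\cap H^1_0$, and hence in all the fractional spaces of [14], by the usual bootstrap. Indeed, if $u,v\in L^t$ with $2^*\le t<2q$, then $u,v\in W^{2,t/q}$. Sobolev's embedding then either gives $u,v\in L^{2q}$ or lowers $1/t$ by at least $\frac2N-\frac{q-1}{2^*}>0$. After finitely many steps, both right-hand sides of (1) lie in $L^2$.

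## 4. The larger range: proof of Theorem 2

Condition (3) says that $2/N>1-s/r$, so it suffices to prove (5) with $\sigma=2/N$. For this we use the freedom to choose $T_n$ nonlinear.

The next lemma adapts the idea of thresholding wavelet coefficients from the theory of nonlinear widths [7, 8]. Detecting a sparse vector by a Vandermonde matrix is also classical and underlies Prony's method.

**Lemma 4.** *Let $Q_0\subset\mathbb R^N$ be a cube, let $1\le a<b<\infty$, and suppose that $\delta:=1-N(\frac1a-\frac1b)>0$. For each integer $J\ge0$ there is an odd continuous map $S:W^{1,a}(Q_0)\to\mathbb R^d$, with $d\le C2^{JN}$, such that*

$$
S(f)=0\quad\Longrightarrow\quad\|f\|_b\le C2^{-J}\|\nabla f\|_a .
$$

*The constants do not depend on $J$ or $f$.*

*Proof.* We may assume that $Q_0$ is the unit cube. Let $\mathcal D_j$ be its partition into cubes of side $2^{-j}$. Let $P_jf$ be the function equal, on each $Q\in\mathcal D_j$, to the mean of $f$ over $Q$. Poincaré's inequality gives

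$$
\|f-P_jf\|_a\le C2^{-j}\|\nabla f\|_a .
$$

For $j>J$ and $Q\in\mathcal D_j$, let $c_Q(f)$ be $|Q|^{1/b}$ times the constant value of $P_jf-P_{j-1}f$ on $Q$. Then $\sum_{Q\in\mathcal D_j}|c_Q(f)|^b=\|P_jf-P_{j-1}f\|_b^b$, and

$$
\sum_{Q\in\mathcal D_j}|c_Q(f)|^a=2^{jN(1-a/b)}\|P_jf-P_{j-1}f\|_a^a\le C2^{-ja\delta}\|\nabla f\|_a^a . \tag{8}
$$

Put $\tau=2^{-J(\delta+N/a)}$, and define the odd continuous functions

$$
y_Q(f)=\operatorname{sgn}(c_Q(f))\,\big(|c_Q(f)|-\tau\|\nabla f\|_a\big)_+ .
$$

By (8), all but finitely many $y_Q$ vanish identically. Summing (8) over $j>J$ shows that, for each $f$, the number of nonzero $y_Q(f)$ is at most $C\tau^{-a}2^{-Ja\delta}=C2^{JN}$. Let $\ell$ be this bound rounded up.

Choose distinct positive numbers $z_Q$. Let $S(f)$ consist of the $2^{JN}$ values of $P_Jf$ together with the $\ell$ numbers

$$
\sum_Qz_Q^{\,i}\,y_Q(f),\qquad i=0,\dots,\ell-1 .
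$$

Suppose that $S(f)=0$. Then $P_Jf=0$. At most $\ell$ of the $y_Q(f)$ are nonzero, so Vandermonde's determinant forces all of them to vanish. Thus $|c_Q(f)|\le\tau\|\nabla f\|_a$ for every $Q$. Using (8) once more,

$$
\begin{aligned}
\|f\|_b\le\sum_{j>J}\|P_jf-P_{j-1}f\|_b
&\le C\sum_{j>J}\big(\tau^{b-a}2^{-ja\delta}\big)^{1/b}\|\nabla f\|_a\\
&\le C\tau^{1-a/b}2^{-Ja\delta/b}\|\nabla f\|_a=C2^{-J}\|\nabla f\|_a .
\end{aligned}
$$

This proves the lemma. ∎

*Proof of Theorem 2.* For $1<t<\infty$, the operator $(-\Delta)^{-1}$ is an isomorphism from $L^t$ onto $W^{2,t}\cap W_0^{1,t}$ [9, Theorem 9.15 and Lemma 9.17]. By (3),

$$
\frac1{r'}-\frac1{s'}=\frac1s-\frac1r=\frac1s\Big(1-\frac sr\Big)<\frac2N .
$$

Hence $K=(-\Delta)^{-1}:L^s\to L^r$ is compact and injective. By Green's identity and density, its adjoint is $(-\Delta)^{-1}:L^{r'}\to L^{s'}$. By (4), distinct critical points of $\Phi$ give distinct strong solutions of (1) in $W^{2,s}\times W^{2,r'}$.

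Fix a cube $Q_0\supset\overline\Omega$ and a bounded linear extension operator $\mathcal E:W^{2,s}(\Omega)\to W^{2,s}(Q_0)$. Define $t$ by $\frac1t=\frac12(\frac1s+\frac1r)$. Both pairs $(a,b)=(t,r)$ and $(a,b)=(s,t)$ satisfy the hypothesis of Lemma 4. Given $J$, let $S_1$ and $S_2$ be the corresponding maps.

For $w\in L^s$, put $f=\mathcal EKw\in W^{2,s}(Q_0)\subset W^{1,t}(Q_0)$ and

$$
T(w)=\big(S_1(f),\,S_2(\partial_1f),\dots,S_2(\partial_Nf)\big).
$$

This map is odd and continuous. After padding with zeros it takes values in $\mathbb R^{n-1}$, where $n=C_12^{JN}$ for an integer $C_1$ independent of $J$. If $T(w)=0$, then

$$
\|Kw\|_r\le\|f\|_r\le C2^{-J}\|\nabla f\|_t\le C4^{-J}\|D^2f\|_s\le Cn^{-2/N}\|w\|_s .
$$

So (5) holds with $\sigma=2/N>1-s/r$ for infinitely many $n$, and Proposition 3 applies. ∎
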